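\documentclass{amsart}
\usepackage{amssymb}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\gf{{\mathcal G}}
\newcommand\sch{{\mathcal S}}
\newcommand\dict{{\mathcal D}}
\newcommand\U{{\mathcal U}}
\newcommand\spec{\operatorname{spec}}
\newcommand\tr{\operatorname{tr}}
\newcommand\SL{\mathrm{SL}_2(\R)}
\newcommand\PSL{\mathrm{PSL}_2(\R)}
\newcommand\mean[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}

\begin{document}
\title[Prescribing the Spectrum of Schreier Graphs]
{On Prescribing the Spectrum of Schreier Graphs of a Group of Intermediate Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We construct a group of intermediate growth, generated by four
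  involutions, and a set $Z$ of Hausdorff dimension zero, such that
  every compact subset of $[-4,4]$ becomes the spectrum of a Schreier
  graph of this group after some points of $Z$ are added to it. The
  graphs are simple, $4$-regular and of linear growth. In particular
  their spectra include Cantor sets of every Hausdorff dimension in
  $[0,1]$ and of every Lebesgue measure in $[0,8)$.

  The size of the error is optimal: $Z$ can be made null for a gauge
  function $\varphi$ if and only if
  $\liminf_{t\to0}\varphi(t)\log(1/t)=0$.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with an inverse problem: which compact sets
are spectra of regular graphs? We first recall the operators involved
and the examples known so far.

\subsection{Spectra of Schreier Graphs}
By the \emph{spectrum} of a graph $\gf$ of bounded degree we mean that
of its adjacency operator $A$ on square-summable functions. If $\gf$
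is $4$-regular, the spectrum lies in $[-4,4]$, and the Laplace
operator is $1-A/4$, so all our statements translate to the Laplacian
by an affine change of variable.

If $\Lambda$ is a group with a finite symmetric generating set $S$,
and $P$ is a subgroup, the \emph{Schreier graph} $\sch(\Lambda,P,S)$
has vertex set $\Lambda/P$, with $gP$ joined to $sgP$ for all
$s\in S$. Its adjacency operator is the Hecke type operator
$\sum_{s\in S}\rho_{\Lambda/P}(s)$ of the quasi-regular
representation. A group has \emph{intermediate growth} if its growth
is neither polynomial nor exponential.

\subsection{Examples}
Laurent Bartholdi and Rostislav Grigorchuk~\cite[Theorem~1.1]{BG}
found a connected $4$-regular graph of polynomial growth, a Schreier
graph of a group of intermediate growth, with a Cantor set as
spectrum. They also found one whose spectrum is a Cantor set together
with countably many isolated points. Both Cantor sets are algebraic
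images of quadratic Julia sets, and have Lebesgue measure zero.

Further spectra of this kind were computed for the Hanoi Towers
group~\cite{GS}, for spinal groups~\cite{GNP} and for star automaton
groups~\cite{CDDR}; for the Basilica group see~\cite{BDGL}.
Grigorchuk, Daniel Lenz and Tatiana Nagnibeda~\cite{GLN} related
Schreier graphs of linear growth to Jacobi operators over subshifts.
This approach, continued in~\cite{GLNS,GNP}, again yields Cantor
spectra of measure zero, for weighted graphs and for some unweighted
ones. In all these works one starts from a graph and determines its
spectrum.

For finite cubic graphs, Alicia Koll\'ar and Peter Sarnak~\cite{KS}
studied the closed sets that contain infinitely many spectra. They
observed that, by Fekete's theorem, such a set has logarithmic
capacity at least $1$.

More flexibility is known for Schr\"odinger operators on $\Z$.
Limit-periodic potentials can have a spectrum of Hausdorff dimension
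zero, by work of Artur Avila~\cite{A} and of David Damanik and Zheng
Gan~\cite{DG}; see also~\cite{EFGL,FGH}. These constructions use
arbitrarily small perturbations of the coefficients, which an
unweighted graph does not allow. For potentials with finitely many
values, Avila, Damanik and Zhenghe Zhang~\cite{ADZ} built an aperiodic
minimal subshift whose spectrum has positive measure.

\subsection{Main Results}
We show that the spectrum can be prescribed at will, up to a very
small error, and that a single group suffices.

A \emph{gauge} is a non-decreasing function
$\varphi:(0,\infty)\to(0,\infty)$. For $Y\subset\R$ let $|Y|_\varphi$
be the infimum of $\sum\varphi(|I_j|)$ over all finite or countable
covers of $Y$ by bounded open intervals $I_j$. We call $Y$
\emph{$\varphi$-null} if $|Y|_\varphi=0$; this is the same as having
zero Hausdorff $\varphi$-measure.

\begin{thm}\label{thm:main}
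  Let $\varphi$ be a gauge such that
  \begin{equation}\label{eq:gauge}
    \liminf_{t\to0}\varphi(t)\log(1/t)=0.
  \end{equation}
  There exist a group $\Lambda$ of intermediate growth, generated by a
  set $S$ of four involutions, and a $\varphi$-null set $Z$, with the
  following property. For every compact $F\subseteq[-4,4]$ there is a
  subgroup $P<\Lambda$ such that
  \begin{enumerate}
  \item $\sch(\Lambda,P,S)$ is an infinite connected $4$-regular graph
    without loops or multiple edges, whose balls of radius $r$ have at
    most $16r+8$ vertices;
  \item its spectrum $\Sigma$ has no isolated points, and
    \[F\subseteq\Sigma\subseteq F\cup Z.\]
  \end{enumerate}
\end{thm}

Take $\varphi(t)=1/\log^2(e+1/t)$, so that $Z$ has Hausdorff dimension
zero. If $F$ is nowhere dense then so is $\Sigma$, since an interval
in $\Sigma$ would have a subinterval in $Z$. We obtain:

\begin{cor}\label{cor:cantor}
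  There is a group of intermediate growth such that every Cantor set
  in $[-4,4]$ is contained in, and differs by a set of Hausdorff
  dimension zero from, a Cantor set which is the spectrum of one of
  its $4$-regular Schreier graphs of linear growth. These Cantor
  spectra attain every Hausdorff dimension in $[0,1]$ and every
  Lebesgue measure in $[0,8)$.
\end{cor}

These are all the values that a Cantor subset of $[-4,4]$ can have.
We know of no earlier regular graph with a Cantor spectrum shown to
have dimension zero, or positive measure.

An infinite connected graph cannot grow more slowly than linearly. The
other quantitative features of the theorem are sharp in the following
sense.

\begin{prop}\label{prop:sharp}
  \begin{enumerate}
  \item If a gauge $\varphi$ does not satisfy~\eqref{eq:gauge}, then
    no infinite connected $4$-regular graph has a $\varphi$-null
    spectrum. Thus Theorem~\ref{thm:main} fails for $\varphi$, already
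    when $F$ is a point.
  \item No group of polynomial growth has the property stated in
    Theorem~\ref{thm:main} for a set $Z$ of Lebesgue measure zero.
  \end{enumerate}
\end{prop}

Theorem~\ref{thm:main} strengthens the first assertion
of~\cite[Theorem~1.1]{BG}. Unlike that theorem, it gives no closed
formula for the spectrum.

The method is as follows. Our graphs are built from words, and their
adjacency operators reduce to Jacobi matrices. The key point
(Proposition~\ref{prop:sep}) is that the transfer matrices at two
different energies can be controlled independently: we find words that
are elliptic at a given point of $F$ and hyperbolic at a given point
outside $F$. Long repetitions of such words keep the first point in
the spectrum, and make the spectrum exponentially thin near the
second. We iterate this. Between two steps we repeat each word many
times, labelling the repetition after the Schreier graph of the first
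Grigorchuk group. The Jacobi matrices do not see these labels, but the
growth of the group does.

Several ingredients are borrowed. Thinning a spectrum by concatenating
long repetitions is Avila's idea~\cite{A}, and opening gaps by
non-commutation is used in~\cite{EFGL,FGH}. Nested families of words,
and the use of irrational rotations to retain energies, appear
in~\cite{ADZ}. The growth estimate of Lemma~\ref{lem:junction} follows
the method of Bartholdi and Anna Erschler~\cite{BE}, and inserting
arbitrary finite data at rapidly increasing depths of the Grigorchuk
group is in the spirit of Martin Kassabov and Igor Pak~\cite{KP}.

\subsection{Notation}
Groups act on the left. We write $S=\{a,b,c,d\}$, and
$V=\{1,b,c,d\}$ for the Klein group; the map $\kappa:S\to V$ sends $a$
to $1$ and fixes $b,c,d$. The open $\eta$-neighbourhood of
$F\subset\R$ is $F^\eta$. A matrix $M\in\SL$ is \emph{elliptic} if
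$|\tr M|<2$ and \emph{hyperbolic} if $|\tr M|>2$.

\subsection{Guide to Quick Reading}
Section~\ref{sec:graphs} defines the graphs, Section~\ref{sec:groups}
deals with growth, Section~\ref{sec:periodic} contains the spectral
computations, and Section~\ref{sec:schreier} assembles the proofs. A
reader who wants the graphs but not the group can omit
Subsection~\ref{subs:growth}.

\section{Graphs and Jacobi Operators}\label{sec:graphs}

\subsection{Chains and Words}
\begin{defn}
  A \emph{chain} on an interval of $\Z$, whose elements are called
  \emph{sites}, consists of a sign $\epsilon_n=\pm1$ for each site
  $n$, and a non-empty label $A_n\subset S$ for each pair of sites
  $n,n+1$, such that
  \[A_{n-1}\cap A_n=\emptyset,\qquad a\in A_n\iff n\text{ is odd}.\]
  Its \emph{sizes} are the numbers $h_n=|A_n|$. A \emph{word} of
  length $\ell$ is a chain on $\{1,\dots,\ell\}$, where $\ell\ge2$ is
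  even, with $A_1=A_{\ell-1}=\{a\}$.
\end{defn}

A \emph{stretch} of a chain is its restriction to a finite interval.
One chain \emph{occurs} in another if it is an even translate of one
of its stretches. The three \emph{connectors} are
\[C_0=\{b,c\},\qquad C_1=\{b,d\},\qquad C_2=\{c,d\},\]
with indices read modulo $3$. If $u,v$ are words and $C$ is a
connector, $uCv$ is the word obtained by placing $v$ after $u$ with
the label $C$ between them. We abbreviate $uC_0v$ to $uv$. The mirror
image of $w$ is written $\overline w$, and $w$ is a \emph{palindrome}
if $\overline w=w$.

Any finite sequence of positive sizes with $h_{n-1}+h_n\le4$, and with
arbitrary signs, appears in some word. Indeed, pad it on both sides
with $1$'s to an odd number of terms, and choose the labels from left
to right.

\subsection{The Graphs}
Let $\omega$ be a chain on $\Z$. Each $s\in S$ acts as an involution
of $\Z\times\{\pm1\}\times V$ by
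\begin{equation}\label{eq:action}
  s(n,t,g)=\begin{cases}
    (n+1,\,t,\,\kappa(s)g)&\text{if }s\in A_n,\\
    (n-1,\,t,\,\kappa(s)g)&\text{if }s\in A_{n-1},\\
    (n,\,\epsilon_nt,\,\kappa(s)g)&\text{otherwise.}
  \end{cases}
\end{equation}
Let $\gf(\omega)$ be the graph of this action. Since $a$ always
changes $n$, and $\kappa$ is injective, the graph is simple and
$4$-regular. Its balls of radius $r$ have at most $8(2r+1)$ vertices.

For $\sigma\in\{+,-\}$ define the Jacobi operator $J^\sigma(\omega)$
on $\ell^2(\Z)$ by
\begin{gather*}
  (J^\sigma(\omega)\psi)_n=h_{n-1}\psi_{n-1}+q^\sigma_n\psi_n+h_n\psi_{n+1},\\
  q_n^+=4-h_{n-1}-h_n,\qquad q_n^-=\epsilon_nq_n^+,
\end{gather*}
and set $\Sigma(\omega)=\spec J^+(\omega)\cup\spec J^-(\omega)$.

\begin{lem}\label{lem:graph}
  For every $L$ there is a finite set $Z(L)\subset[-4,4]$ with the
  following property. If both $C_0$ and $C_1$ appear among any $L$
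  consecutive labels of $\omega$, then
  \[\Sigma(\omega)\subseteq\spec\gf(\omega)\subseteq\Sigma(\omega)\cup Z(L).\]
  If moreover $q_n^-<0$ for some $n$, then $\gf(\omega)$ is connected.
\end{lem}
\begin{proof}
  The abelian group $\{\pm1\}\times V$ acts on $\gf(\omega)$ by
  automorphisms, and splits the adjacency operator into eight
  tridiagonal operators, one for each character. The two characters
  trivial on $V$ give $J^\pm(\omega)$. If the restriction $\chi$ to
  $V$ is non-trivial, the off-diagonal entries are
  $\sum_{s\in A_n}\chi(\kappa(s))$, and at least one of
  $\chi(b)+\chi(c)$ and $\chi(b)+\chi(d)$ vanishes. The operator is
  then a direct sum of integer matrices of size at most $L$ and norm
  at most $4$. There are finitely many such matrices.

  The group $\{\pm1\}\times V$ permutes the connected components
  transitively, so they all have the same stabilizer. Crossing $C_0$
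  or $C_1$ by one generator and returning by the other shows that it
  contains $(1,bc)$ and $(1,bd)$. A site with $q_n^-<0$ shows that it
  contains an element $(-1,g)$. It is therefore the whole group.
\end{proof}

We shall use the following standard way of localizing the spectrum.

\begin{lem}\label{lem:local}
  Let $J=J^\sigma(\omega)$, $E\in\spec J$ and $L\ge2$. There is a unit
  vector $\psi$, supported on $L$ consecutive sites, with
  $\|(J-E)\psi\|\le9/\sqrt L$.

  Consequently, if every stretch of $L+2$ sites of $\omega$ occurs in
  one of the chains $\omega_1,\dots,\omega_k$, then every point of
  $\Sigma(\omega)$ is within $9/\sqrt L$ of
  $\bigcup_i\Sigma(\omega_i)$.
\end{lem}
\begin{proof}
  Let $f$ be a unit vector with $2L\|(J-E)f\|^2\le9$, and let $\chi_j$
  be the indicator function of $\{j+1,\dots,j+L\}$. Since $h_n\le3$,
  we have $\sum_j\|[J,\chi_j]f\|^2\le36$. Hence
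  $\sum_j\|(J-E)\chi_jf\|^2\le9+72$, while $\sum_j\|\chi_jf\|^2=L$. So
  some $\chi_jf$, once normalized, has the required property. The
  second claim follows because $(J-E)\psi$ only depends on a stretch
  of $L+2$ sites.
\end{proof}

\section{Groups acting on chains}\label{sec:groups}

\subsection{Blocks and Junctions}
For a palindrome $u$ define palindromes
\[u^{[0]}=u,\qquad u^{[m+1]}=u^{[m]}C_mu^{[m]},\]
and let $u^{[\infty]}$ be their limit, a chain on $\{1,2,\dots\}$. It
consists of copies of $u$, the $i$th one followed by $C_{\nu(i)}$,
where $\nu$ is the $2$-adic valuation. All connectors have size $2$,
so the sizes and signs of $u^{[\infty]}$ are periodic.

\begin{defn}
  Let $\U$ be a finite set of palindromes. Its \emph{blocks} of order
  $m$ are the palindromes $u^{[m]}$ and $u^{[m]}u\,u^{[m]}$, for
  $u\in\U$. We write $\dict(\U,m)$ for the set of words obtained by
  joining one or more of these blocks with arbitrary connectors. A
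  chain on $\Z$ is \emph{$(\U,m)$-admissible} if each of its stretches
  occurs in a word of $\dict(\U,m)$.

  The \emph{junctions} of $\U$ are the finitely many chains on $\Z$
  \[\overline{u^{[\infty]}}\,C\,v^{[\infty]}\quad\text{and}\quad
  \overline{u^{[\infty]}}\,u\,u^{[\infty]}
  \qquad(u,v\in\U,\ C\text{ a connector}).\]
\end{defn}

Since $u^{[m]}$ is a palindrome with at least $2^{m+1}$ sites, we have
at once:

\begin{lem}\label{lem:window}
  Every stretch of at most $2^m$ sites of a $(\U,m)$-admissible chain
  occurs in a junction of $\U$.\qed
\end{lem}

\subsection{Growth}\label{subs:growth}
Let $G=\langle a,b,c,d\rangle$ be the first Grigorchuk group, and let
$X$ be the orbit of the ray $x_1=1^\infty$ of the binary tree. We use
the following facts about $G$.
\begin{itemize}
\item It has subexponential growth~\cite{G}, and $a,b,c,d$ are
  involutions.
\item One can write $X=\{x_1,x_2,\dots\}$ so that $a$ exchanges
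  $x_{2i-1}$ and $x_{2i}$, the two elements of $C_{\nu(i)}$ exchange
  $x_{2i}$ and $x_{2i+1}$, and in all other cases a generator fixes a
  point. This is the substitution rule of~\cite[Section~5]{BG}.
\item There is $\alpha<1$ such that, uniformly over
  $t_1,\dots,t_n\in S\cup\{1\}$,
  \begin{equation}\label{eq:inverted}
    \#\{x_1,\ t_1x_1,\ t_1t_2x_1,\ \dots,\ t_1\cdots t_nx_1\}=O(n^\alpha).
  \end{equation}
  This is the bound on inverted orbits
  in~\cite[Proposition~4.4]{BE}.
\end{itemize}

\begin{lem}\label{lem:junction}
  If $\omega$ is a junction, the permutation group generated by $S$ on
  $\gf(\omega)$ has subexponential growth.
\end{lem}
\begin{proof}
  Consider first the vertices lying over a half-line $u^{[\infty]}$,
  where $u$ has length $2k$, labels $A_j$ and first sign $\epsilon$.
  We identify them with $X\times Q$, where
  $Q=\{1,\dots,k\}\times\{\pm1\}\times V$: the vertex with coordinates
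  $(t,g)$ over the $j$th site of the $i$th copy of $u$ becomes
  \[(x_{2i-1};\,j,\epsilon^it,g)\ \text{ if }j\le k,\qquad
  (x_{2i};\,2k+1-j,\epsilon^it,g)\ \text{ if }j>k.\]
  Define the \emph{model action} of $s\in S$ on $X\times Q$ by
  \[s(x;j,t,g)=\begin{cases}
    (sx;\,1,\epsilon t,\kappa(s)g)&\text{if }j=1\text{ and }s\neq a,\\
    (ax;\,k,t,\kappa(s)g)&\text{if }j=k\text{ and }s\in A_k;
  \end{cases}\]
  in the remaining cases $s$ fixes $x$ and acts on $(j,t,g)$
  by~\eqref{eq:action}. As $u$ is a palindrome, the model action
  agrees with the true one at every vertex with $x\neq x_1$. It has
  the form $s(x;\xi)=(\tau(s,\xi)x;\,s\xi)$ for $\xi\in Q$, with
  $\tau(s,\xi)\in S\cup\{1\}$.

  Define the model action in this way on both half-lines of $\omega$,
  and let it be trivial over the middle copy of $u$, if there is one.
  It agrees with the true action outside the finite set $D$ of
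  vertices that have $x=x_1$ or lie over the middle copy.

  Let $f=s_n\cdots s_1$ in the true action, and let $f'$ be the same
  product in the model action. On each half-line, $f'$ is given by a
  permutation of $Q$ and by $|Q|$ elements of $G$ of length at most
  $n$. So there are $e^{o(n)}$ possibilities for $f'$.

  The permutations $f$ and $f'$ agree at every vertex whose model
  trajectory avoids $D$. For fixed $\xi$, the trajectory of $(x;\xi)$
  has first coordinates $x,t_1x,t_2t_1x,\dots$, where the
  $t_i\in S\cup\{1\}$ do not depend on $x$. It meets $D$ only if $x$
  belongs to the set in~\eqref{eq:inverted}. Thus $f$ and $f'$ differ
  at $O(n^\alpha)$ vertices. These vertices and their images under $f$
  lie within $O(n)$ sites of $D$. Given $f'$, there are therefore
  $n^{O(n^\alpha)}=e^{o(n)}$ possibilities for $f$.
\end{proof}

\begin{prop}\label{prop:growth}
  Let $\U$ be a finite set of palindromes and let $\eta>0$. For all
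  large $m$ the following holds. If $\gamma$ is the growth function of
  the group generated by $S$ on any disjoint union of graphs
  $\gf(\omega)$ with $(\U,m)$-admissible $\omega$, then
  $\lim_{r\to\infty}\frac1r\log\gamma(r)\le\eta$.
\end{prop}
\begin{proof}
  Let $\Gamma$ be the group generated by $S$ on the disjoint union of
  the graphs of all junctions. It embeds diagonally in a finite
  product of groups as in Lemma~\ref{lem:junction}, so its growth
  function satisfies $\gamma_\Gamma(r)\le e^{\eta r}$ for some
  $r\ge1$. Let $2^m\ge4r+1$. The effect of a product of at most $2r$
  generators on a vertex is determined by a stretch of $4r+1$ sites.
  By Lemma~\ref{lem:window}, if such a product is trivial in $\Gamma$,
  it acts trivially on each $\gf(\omega)$. Hence
  $\gamma(r)\le e^{\eta r}$, and we conclude because $\gamma$ is
  submultiplicative.
\end{proof}

\section{Computations of Periodic Spectra}\label{sec:periodic}

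\subsection{Transfer Matrices}
Let $w$ be a word of length $\ell=\ell(w)$, and put $h_0=h_\ell=2$.
For $E\in\R$ and $\sigma=\pm$, the \emph{transfer matrix}
$M_w=M_w(E,\sigma)\in\SL$ sends $(\psi_1,\psi_0)$ to
$(\psi_{\ell+1},\psi_\ell)$ whenever
\[h_{n-1}\psi_{n-1}+q_n^\sigma\psi_n+h_n\psi_{n+1}=E\psi_n\qquad(1\le n\le\ell).\]
We say that $w$ is elliptic or hyperbolic at $(E,\sigma)$ if this
matrix is. Its entries are in $\Q[E]$, and
\begin{equation}\label{eq:rules}
  M_{uCv}=M_vM_u,\qquad M_{\overline w}=RM_w^{-1}R,\qquad
  R=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
The \emph{weight} and the \emph{means} of $w$ are
\[\mu(w)=\Big(\ell,\ \sum_{n=1}^\ell q_n^+,\ \sum_{n=1}^\ell q_n^-\Big)\in\Z^3,
\qquad\mean w_\sigma=\frac1\ell\sum_{n=1}^\ell q_n^\sigma.\]
The weight is additive and invariant under reversal. The recurrence
gives
\begin{equation}\label{eq:trace}
  h_1\cdots h_\ell\,\tr M_w(E,\sigma)=E^\ell-\ell\mean w_\sigma E^{\ell-1}+\cdots.
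\end{equation}
In particular, if $E$ is transcendental, $M_w$ is either hyperbolic,
or elliptic of infinite order.

By Floquet theory~\cite[Chapter~7]{T}, the set
$B^\sigma(w)=\{E:|\tr M_w(E,\sigma)|\le2\}$ is the spectrum of
$J^\sigma(\cdots www\cdots)$, and is a finite union of non-degenerate
closed intervals. It lies in $[-4,4]$. We write
$B(w)=B^+(w)\cup B^-(w)$, and $B(\U)=\bigcup_{u\in\U}B(u)$.

We shall use two elementary facts. First, the closure of a semigroup
generated by elements that each lie in a compact subgroup is a group.
Second, a Lie subalgebra of $\mathfrak{sl}_2(\R)$ containing two
distinct elliptic lines is all of $\mathfrak{sl}_2(\R)$.

\begin{lem}\label{lem:noncomm}
  Suppose $\mean u_\sigma\neq\mean v_\sigma$. Then $M_u(E,\sigma)$ and
  $M_v(E,\sigma)$ commute for only finitely many $E$, all of them
  algebraic. If $E$ is transcendental, some product of copies of $u$
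  and $v$ is hyperbolic at $(E,\sigma)$.
\end{lem}
\begin{proof}
  For any word, the first column of the transfer matrix determines the
  rational function
  \[\frac{2\psi_{\ell+1}}{\psi_\ell}
  =E-q_\ell^\sigma-\frac{h_{\ell-1}^2}{E-q_{\ell-1}^\sigma-\cdots},\]
  and hence the sequence $(q_n^\sigma)$. If $M_{uv}=M_{vu}$
  identically, the sequences $(q_n^\sigma)$ of $u$ and $v$ commute
  under concatenation. They are then powers of one sequence and have
  the same mean. So $M_{uv}-M_{vu}$ is a non-zero matrix over $\Q[E]$,
  which proves the first claim.

  Let $E$ be transcendental. If neither $u$ nor $v$ is hyperbolic,
  their matrices are non-commuting elliptic elements of infinite
  order. By the two facts above they generate a dense subsemigroup of
  $\SL$.
\end{proof}

\begin{lem}\label{lem:ends}
  Let $u,v$ be words with linearly independent weights, all of whose
  signs equal $\epsilon$. There is $\delta>0$ such that, whenever
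  $4-\delta<\epsilon E<4$, the matrices $M_u(E,-)$ and $M_v(E,-)$ are
  elliptic and generate a dense subgroup of $\SL$.
\end{lem}
\begin{proof}
  At $(4\epsilon,-)$ the sequence $\psi_n=\epsilon^n$ solves the
  recurrence, so both matrices fix the vector $(\epsilon,1)$. Hence
  $4\epsilon$ is an endpoint of $B^-(u)$ and of $B^-(v)$, and both
  words are elliptic when $\delta$ is small. Also
  \[|\tr^2M_u-4|+|\tr(M_uM_vM_u^{-1}M_v^{-1})-2|\]
  vanishes at $E=4\epsilon$, so it is less than $1$ when $\delta$ is
  small. As $\mean u_-\neq\mean v_-$, we may assume by
  Lemma~\ref{lem:noncomm} that the matrices do not commute.

  They then act on the hyperbolic plane as rotations with distinct
  centres, and $M_u$ is not a half-turn, so they generate a
  non-elementary group. J{\o}rgensen's inequality~\cite{J} states that
  the displayed quantity is at least $1$ for two generators of a
  non-elementary discrete group. Our group is therefore not discrete.
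  It normalizes the non-zero Lie algebra of its closure. Proper
  non-zero subalgebras have elementary normalizers, so the group is
  dense.
\end{proof}

\subsection{Good Energies}
\begin{defn}
  A \emph{dictionary} is a set $\dict$ of words that is closed under
  reversal and under joining by connectors, and that contains, for
  each $\epsilon=\pm1$, two words of constant sign $\epsilon$ with
  linearly independent weights.

  A number $E$ is \emph{good} for $\dict$ if $\dict$ contains three
  palindromes that are elliptic at $(E,-)$ and have linearly
  independent weights.
\end{defn}

The weights of the words of constant sign in a dictionary span two
distinct planes. So the palindromes $u\overline u$ of a dictionary
have weights spanning $\R^3$. The set $\dict_0$ of all words is a
dictionary, as the sizes $(1)$ and $(1,1,1)$ show.

\begin{lem}\label{lem:criterion}
  If $\tr M_w(E,-)$ takes infinitely many values in $(-2,2)$ as $w$
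  ranges over a dictionary $\dict$, then $E$ is good for $\dict$.
\end{lem}
\begin{proof}
  The field $\Q(E)$ contains only finitely many numbers $2\cos r\pi$
  with $r$ rational, so some $M_w$ is elliptic of infinite order. Let
  $p\in\dict$ be a palindrome. By~\eqref{eq:rules}, $R'=RM_p$ is an
  involution of determinant $-1$, and the palindrome
  $w^np\,\overline w^{\,n}$ has matrix $RM_w^{-n}R'M_w^n$.

  Choose a basis in which $M_w$ is the rotation by an angle $\theta$.
  In it, each of $R,R'$ has the form
  $\beta\Omega+\sqrt{1+\beta^2}\,T$, where $\Omega$ is the rotation by
  $\pi/2$ and $T$ is an orthogonal reflection. Therefore
  \[\tfrac12\tr(RM_w^{-n}R'M_w^n)
  =-\beta\beta'+\sqrt{(1+\beta^2)(1+\beta'^2)}\,\cos(2n\theta+\theta_0)\]
  for some $\theta_0$. The amplitude exceeds $|\beta\beta'|$, and
  $\theta/\pi$ is irrational. So the palindrome is elliptic for
  infinitely many $n$. Its weight is $2n\mu(w)+\mu(p)$. Hence the
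  weights of the elliptic palindromes span a space containing every
  $\mu(p)$, which must be $\R^3$.
\end{proof}

\begin{lem}\label{lem:start}
  Every $E\in(-4,4)$ is good for $\dict_0$.
\end{lem}
\begin{proof}
  It is enough to find a periodic sequence of sizes and signs whose
  transfer matrix $T$ over one period, at $(E,-)$, is elliptic of
  infinite order, say with angle $\theta$. Indeed, placing $2n$
  periods between two fixed end pieces gives words with traces
  $\tr(T^{2n}T')$, for a fixed $T'\in\SL$. These have the form
  $\rho\cos(2n\theta+\theta_0)$ with $\rho\ge2$, so
  Lemma~\ref{lem:criterion} applies.

  Replacing $\psi_n$ by $(-1)^n\psi_n$ shows that changing $E$ and all
  signs to their opposites preserves $|\tr T|$. So we assume $E\ge0$.
  Direct computation gives the following table.
  \[\begin{array}{c|c|c|c}
    E&(h_1,h_2,\dots)&(q_1^-,q_2^-,\dots)&\tr T\\\hline
    \text{any}&(2)&(0)&E/2\\
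    \text{any}&(1)&(2)&E-2\\
    2&(3,1,1)&(0,0,2)&-4/3\\
    0&(3,1,2,2,1,2,1)&(0,0,1,0,-1,1,1)&5/3
  \end{array}\]
  The last two traces are not algebraic integers, which settles $E=2$
  and $E=0$. For the other $E\in(0,4)$ the first two matrices are
  elliptic. If both had finite order, $x=E/2-1$ would be an algebraic
  integer, by the first row, with all its conjugates in $[-1,1]$, by
  the second. Since $0<|x|<1$, its norm could not be an integer.
\end{proof}

\subsection{Separation of Energies}
\begin{prop}\label{prop:sep}
  Let $E'$ be good for a dictionary $\dict$, let $E\neq E'$ be
  transcendental, and let $\sigma=\pm$. Then some word of $\dict$ is
  hyperbolic at $(E,\sigma)$ and elliptic at $(E',-)$.
\end{prop}
\begin{proof}
  Suppose not. Let $p_1,p_2,p_3\in\dict$ be elliptic at $(E',-)$, with
  independent weights. They are then elliptic of infinite order at
  $(E,\sigma)$. Let $H$ be the closure in $\PSL\times\PSL$ of the
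  semigroup generated by the three pairs
  $\big(M_{p_i}(E,\sigma),M_{p_i}(E',-)\big)$. It is a closed
  subgroup, with Lie algebra $\mathfrak h$, say. It contains no pair
  (hyperbolic, elliptic), because such pairs form an open set.

  The means $\mean{p_i}_\sigma$ are not all equal. By
  Lemma~\ref{lem:noncomm}, the first projection of $\mathfrak h$
  contains two distinct elliptic lines, and so is onto. Thus
  $\mathfrak h\cap(\mathfrak{sl}_2\times0)$ is an ideal of
  $\mathfrak{sl}_2$. It must be zero, for otherwise $H$ would contain
  $\PSL\times\{M_{p_1}(E',-)\}$. Comparing dimensions, $\mathfrak h$
  is the graph of an automorphism of $\mathfrak{sl}_2(\R)$, that is,
  of conjugation by an element of $\mathrm{GL}_2(\R)$. Since $H$
  normalizes $\mathfrak h$, it lies in the graph of the same
  conjugation. We deduce
  \begin{equation}\label{eq:equal}
    \tr M_{p_i}(E',-)=\pm\tr M_{p_i}(E,\sigma)\qquad(i=1,2,3).
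  \end{equation}

  In particular $E'$ is algebraic over $\Q(E)$. Embed $\Q(E,E')$ in
  the algebraically closed field of complex Puiseux series in $1/x$,
  sending $E$ to $x$, and let $y$ be the image of $E'$.
  By~\eqref{eq:trace}, the leading terms of~\eqref{eq:equal} give
  $y=\zeta x+o(x)$, where $\zeta^{\ell(p_i)}$ is the sign
  in~\eqref{eq:equal}. The next terms give
  \[y=\zeta x+\mean{p_i}_--\zeta\mean{p_i}_\sigma+o(1).\]
  So $\mean{p_i}_--\zeta\mean{p_i}_\sigma$ does not depend on $i$.
  This is a linear relation between the coordinates of the three
  independent weights, so it is the trivial one: $\sigma=-$ and
  $\zeta=1$.

  Now~\eqref{eq:equal} for $i=1$ reads $f(y)=f(x)$, with $f$ monic of
  degree $\ell=\ell(p_1)$. Write $f(y)-f(x)=(y-x)f_1(x,y)$. The series
  $f_1(x,y)$ has leading term $\ell x^{\ell-1}$, so $y=x$. This
  contradicts $E\neq E'$.
\end{proof}

\subsection{Thin Bands}
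Let $K\subseteq[-4,4]$ be compact. We say that a list of words
$w_1,\dots,w_k$ \emph{screens} $K$ if at every point of
$K\times\{+,-\}$ at least one $w_i$ is hyperbolic. Given such a list
and a palindrome $p$, form the palindromes
\[W_N(p)=w_1^{2N}\cdots w_k^{2N}\ p\ \overline w_k^{\,2N}\cdots\overline w_1^{\,2N}
\qquad(N\ge1).\]

\begin{lem}\label{lem:thin}
  Let $w_1,\dots,w_k$ screen $K$, let $\varphi$
  satisfy~\eqref{eq:gauge}, let $p_1,\dots,p_r$ be palindromes with
  linearly independent weights, and let $j_0\ge1$ and $\eta>0$. There
  is $N$ such that
  \begin{enumerate}
  \item the union of the sets $K\cap B(W_{jN}(p_i))$, for $i\le r$ and
    $1\le j\le j_0$, has $|\cdot|_\varphi<\eta$;
  \item for each $j\ge1$, the words $W_{jN}(p_1),\dots,W_{jN}(p_r)$
    have linearly independent weights.
  \end{enumerate}
\end{lem}
\begin{proof}
  By compactness there is $\lambda>1$ such that, at each point of
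  $K\times\{+,-\}$, some $M_{w_i}$ has spectral radius at least
  $\lambda$.

  Let $W=W_N(p)$ have length $\ell$, and let $E\in K\cap B^\sigma(W)$.
  The recurrence for $\cdots WWW\cdots$ has a complex solution $\psi$
  with $|\psi_{n+\ell}|=|\psi_n|$, which we normalize to have norm $1$
  over a period. Choose $i$ such that $T=M_{w_i}(E,\sigma)^N$ has
  $|\tr T|\ge\lambda^N$. Let $\Psi_0$, $\Psi_1=T\Psi_0$ and
  $\Psi_2=T^2\Psi_0$ be the pairs of values of $\psi$ at the
  beginning, the middle and the end of the factor $w_i^{2N}$. The
  Cayley--Hamilton identity gives $(\tr T)\Psi_1=\Psi_0+\Psi_2$, so
  $\|\Psi_1\|\le2\lambda^{-N}$.

  Restrict $\psi$ and the periodic operator to the $\ell$ sites that
  follow the middle of this factor. We get a unit vector $\psi'$ and a
  symmetric $\ell\times\ell$ matrix $J'$, the latter depending only on
  $W,i,\sigma$, with
  \[\|(J'-E)\psi'\|=2\|\Psi_1\|\le4\lambda^{-N}.\]
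  Hence $K\cap B(W)$ is covered by $2k\ell$ open intervals of length
  $9\lambda^{-N}$, centred at the eigenvalues of these matrices.

  It follows that the union in (1) has
  $|\cdot|_\varphi=O\big(N\varphi(9\lambda^{-N})\big)$. For small $t$,
  the least $N$ with $9\lambda^{-N}\le t$ is $O(\log(1/t))$.
  So~\eqref{eq:gauge} shows that (1) holds for infinitely many $N$.

  Finally $\mu(W_n(p_i))=\mu(p_i)+4n\,(\mu(w_1)+\dots+\mu(w_k))$. Some
  $r\times r$ minor of these vectors is a polynomial in $n$ that does
  not vanish at $n=0$. So (2) holds for all large $N$.
\end{proof}

\section{Schreier Graphs}\label{sec:schreier}

\subsection{The Inductive Step}
Fix a gauge $\varphi$ satisfying~\eqref{eq:gauge}. It tends to $0$ at
$0$, so countable sets are $\varphi$-null.

\begin{prop}\label{prop:step}
  Let $\dict$ be a dictionary, and let $F\subseteq[-4,4]$ be a compact
  set such that every point of $F\cap(-4,4)$ is good for $\dict$. Let
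  $y\in\dict$ and $\eta>0$. There is a finite set $\U\subset\dict$ of
  palindromes such that
  \begin{enumerate}
  \item $y$ occurs in a word of $\U$;
  \item $F\subseteq B(\U)$ and $|B(\U)\setminus F^\eta|_\varphi<\eta$;
  \item for every $m$, the set $\dict(\U,m)$ is a dictionary contained
    in $\dict$, for which every point of $F\cap(-4,4)$ is good.
  \end{enumerate}
\end{prop}
\begin{proof}
  Let $O$ be an open set containing all real algebraic numbers, with
  $|O|_\varphi<\eta/2$, and put $K=[-4,4]\setminus(F^\eta\cup O)$.
  This is a compact set of transcendental numbers, disjoint from $F$.
  We take $\U=\U'\cup\U''$, where $\U'$ takes care of the ends of
  $[-4,4]$ and $\U''$ of the rest.

  \smallskip\emph{The set $\U'$.} For each $\epsilon=\pm1$, pick
  $u,v\in\dict$ of constant sign $\epsilon$ with independent weights.
  Their means differ for both values of $\sigma$. By
  Lemma~\ref{lem:noncomm} and compactness, a finite list of products
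  of $u$ and $v$ screens $K$. Apply Lemma~\ref{lem:thin} to this list,
  with $j_0=1$ and the palindromes $u\overline u,v\overline v$. It
  gives two palindromes $u_\epsilon,v_\epsilon\in\dict$ of constant
  sign $\epsilon$ with independent weights. One more application, to
  the single palindrome $y\overline y$, gives a palindrome of $\dict$
  in which $y$ occurs. Let $\U'$ consist of these five words, chosen
  so that $|K\cap B(\U')|_\varphi<\eta/4$. Let $\delta$ be given by
  Lemma~\ref{lem:ends} for both pairs $u_\epsilon,v_\epsilon$, and put
  $F'=F\cap[-4+\delta,4-\delta]$.

  \smallskip\emph{The set $\U''$.} Let $E'\in F'$. There are
  palindromes $p_1,p_2,p_3\in\dict$ with independent weights that are
  elliptic at $(E',-)$. By Proposition~\ref{prop:sep} and compactness,
  there is also a list $w_1,\dots,w_k$ in $\dict$ that screens $K$ and
  whose members are elliptic at $(E',-)$. All these words stay
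  elliptic on $I\times\{-\}$, for some compact interval $I$ containing
  $E'$ in its interior. For $E\in I$ the matrix $M_{w_i}(E,-)$ is
  conjugate to the rotation by an angle $\theta_i(E)$, by a matrix of
  $\SL$ that stays bounded on $I$.

  By Dirichlet's theorem on simultaneous approximation, for every
  $\tau>0$ there is $j_0$ with the following property: for all $N$ and
  all $E\in I$, some $j\in\{1,\dots,j_0\}$ brings the $k$ angles
  $2jN\theta_i(E)$ within $\tau$ of $2\pi\Z$. The matrix of
  $w_1^{2jN}\cdots w_k^{2jN}$ is then $1+O(\tau)$, uniformly in $N$
  and $E$, and by~\eqref{eq:rules} so is that of its mirror image. We
  fix $\tau$ so small that the three words $W_{jN}(p_i)$ are then
  elliptic at $(E,-)$. Note that $I$ and $j_0$ do not depend on $N$.

  Cover $F'$ by finitely many such intervals $I$. For each of them
  choose $N$ by Lemma~\ref{lem:thin}, and put the $3j_0$ words
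  $W_{jN}(p_i)$ in $\U''$. We can do this so that
  $|K\cap B(\U'')|_\varphi<\eta/4$. For every $E\in F'$, the set
  $\U''$ now contains three palindromes with independent weights that
  are elliptic at $(E,-)$.

  \smallskip\emph{Verification.} Claim (1) holds by construction. The
  closed set $B(\U')$ contains every $E$ with $4-\delta\le|E|\le4$,
  and $B(\U'')$ contains $F'$. Since
  $B(\U)\setminus F^\eta\subseteq O\cup(K\cap B(\U))$, claim (2)
  follows.

  The two blocks of $u\in\U$ are palindromes, their weights are
  positive multiples of $\mu(u)$, and their matrices are $M_u^L$ and
  $M_u^{2L+1}$, where $L=2^m$. So $\dict(\U,m)$ is a dictionary, and
  it is clearly contained in $\dict$. If $M_u$ is elliptic, then
  either $M_u^L$ is elliptic, or $M_u^L=\pm1$ and $M_u^{2L+1}=M_u$.
  Thus the points of $F'$ are good for $\dict(\U,m)$.

  Finally let $4-\delta<\epsilon E<4$. The closed semigroup generated
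  by the matrices at $(E,-)$ of the four blocks of $u_\epsilon$ and
  $v_\epsilon$ is a group. It therefore contains $M_{u_\epsilon}$ and
  $M_{v_\epsilon}$, and equals $\SL$ by Lemma~\ref{lem:ends}. By
  Lemma~\ref{lem:criterion}, $E$ is good for $\dict(\U,m)$.
\end{proof}

\subsection{Sharpness}
We prove Proposition~\ref{prop:sharp} now, because its second part is
used below. The first is a version of the classical capacity
obstruction mentioned in the introduction.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
  (1) Suppose that~\eqref{eq:gauge} fails and that the spectrum is
  $\varphi$-null. Being compact, it is covered by finitely many
  intervals $I_1,\dots,I_k$ meeting $[-4,4]$, of lengths $t_j<1$, with
  $\sum_j1/\log(1/t_j)<1/4$. Pick $x_j\in I_j\cap[-4,4]$ and set
  \[f(x)=\prod_{j=1}^k(x-x_j)^{\lceil n/\log(1/t_j)\rceil}.\]
  On the spectrum $|f|\le e^{-n}8^{n/4+k}$, so $\|f(A)\|<1$ for large
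  $n$. But $f$ is monic. The entry of $f(A)$ at two vertices at
  distance $\deg f$ is thus the number of geodesics between them,
  which is at least $1$. This is a contradiction.

  (2) A finitely generated group of polynomial growth is virtually
  nilpotent, by Mikhael Gromov's theorem~\cite{Gr}. Its subgroups are
  finitely generated, so there are countably many of them. On the
  other hand the sets $F=[0,t]$, for $0<t<4$, require spectra with
  pairwise distinct Lebesgue measures.
\end{proof}

\subsection{The Construction}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Replacing $\varphi(t)$ by $\max(\varphi(t),t)$, which still
  satisfies~\eqref{eq:gauge}, we may assume that $\varphi$-null sets
  have Lebesgue measure zero.

  For a compact $F\subseteq[-4,4]$ and $n\ge1$, let $F_n$ be the union
  of the closed dyadic intervals of length $2^{-n}$ in $[-4,4]$ that
  meet $F$. These sets decrease to $F$. Call $(F_1,\dots,F_n)$ the
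  \emph{$n$-history} of $F$. There is a finite number $k_n$ of
  $n$-histories; put $\eta_n=2^{-n}/k_n$.

  We construct, for all $F$ at once, dictionaries $\dict_n$ for which
  the points of $F_n\cap(-4,4)$ are good, and words $y_n\in\dict_n$.
  All choices at step $n$ will depend only on the $n$-history. We
  start, using Lemma~\ref{lem:start}, from $F_0=[-4,4]$, the
  dictionary $\dict_0$ of all words, and any word $y_0$.

  At step $n$, let $\U_n$ be given by Proposition~\ref{prop:step} for
  $\dict_{n-1}$, $F_n$, $y_{n-1}$ and $\eta_n$. Let $\omega'$ be a
  junction of $\U_n$. The coefficients of $J^\sigma(\omega')$ agree on
  each of two half-lines with those of some $\cdots uuu\cdots$, with
  $u\in\U_n$. By Weyl's theorem its essential spectrum lies in
  $B(\U_n)$, and the rest of its spectrum is countable. So there is an
  open set $O_n$, with $|O_n|_\varphi<\eta_n$, such that the open set
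  $F_n^{\eta_n}\cup O_n$ contains the finitely many compact sets
  $\Sigma(\omega')$.

  Let $\U_n^*$ and $O_n^*$ be the unions of the $\U_n$ and of the
  $O_n$ over all $n$-histories. Choose one integer $m_n\ge n+1$ so
  large that
  \begin{itemize}
  \item[(a)] for every $n$-history, each $(\U_n,m_n)$-admissible chain
    $\omega$ satisfies $\Sigma(\omega)\subseteq F_n^{\eta_n}\cup O_n$;
  \item[(b)] the conclusion of Proposition~\ref{prop:growth} holds for
    $\U_n^*$, $m_n$ and $\eta=1/n$.
  \end{itemize}
  Condition (a) can be met by Lemmas~\ref{lem:window}
  and~\ref{lem:local}. Put $\dict_n=\dict(\U_n,m_n)$. Let $z_n$ be the
  product, in any order, of the blocks $u^{[m_n]}$ with $u\in\U_n$,
  and put $y_n=z_nz_nz_n$. This completes step $n$.

  \smallskip\emph{The chains.} The word $y_{n-1}$ occurs in the middle
  factor $z_n$ of $y_n$. Nesting the $y_n$ in this way defines a chain
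  $\omega_F$ on $\Z$, each stretch of which occurs in it infinitely
  often. As the $\dict_n$ decrease, $\omega_F$ is
  $(\U_n,m_n)$-admissible for every $n$.

  \smallskip\emph{Their spectra.} The set
  $Z_1=\bigcap_k\bigcup_{n\ge k}O_n^*$ does not depend on $F$, and is
  $\varphi$-null because $|O_n^*|_\varphi\le2^{-n}$. A point outside
  $F$ lies outside $F_n^{\eta_n}$ for all large $n$. So (a) gives
  $\Sigma(\omega_F)\subseteq F\cup Z_1$.

  Conversely let $E\in F$. For every $n$ there are $u\in\U_n$ and
  $\sigma$ with $E\in B^\sigma(u)$. The chain $\omega_F$ contains
  $u^{[m_n]}$, whose sizes and signs are those of $2^{m_n}$
  consecutive copies of $u$. Apply Lemma~\ref{lem:local} to the
  periodic operator with $L=2^{m_n}-2$, and translate the resulting
  vector into this block. We find that $E$ is within $9/\sqrt L$ of
  $\Sigma(\omega_F)$. Letting $n\to\infty$, we have proved
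  \begin{equation}\label{eq:sandwich}
    F\subseteq\Sigma(\omega_F)\subseteq F\cup Z_1.
  \end{equation}

  Since every stretch recurs, Lemma~\ref{lem:local} gives each point
  of $\spec J^\sigma(\omega_F)$ a sequence of approximate eigenvectors
  with disjoint supports. An isolated point of this spectrum would
  thus be an eigenvalue of infinite multiplicity, which is impossible
  for a second-order recurrence. So $\Sigma(\omega_F)$ has no isolated
  points.

  \smallskip\emph{The graphs.} As $m_1\ge2$, every $u^{[m_1]}$
  contains both $C_0$ and $C_1$. So Lemma~\ref{lem:graph} applies to
  all the $\omega_F$ with one value of $L$, determined by $\U_1^*$ and
  $m_1$. Write $Z_0=Z(L)$. The set $\U_1$ contains a word $u$ of
  constant sign $-1$, and $q^-=-1$ at the sites next to a connector
  joining two copies of $u$. Hence $\gf(\omega_F)$ is connected.

  Let $\Lambda$ be the group generated by $S$ on the disjoint union of
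  all the $\gf(\omega_F)$. Each of them is the Schreier graph of
  $\Lambda$ with respect to the stabilizer of a vertex. Put
  $Z=Z_0\cup Z_1$. Given $F$, consider $\omega=\omega_{F\cup Z_0}$.
  By~\eqref{eq:sandwich} we have $Z_0\subseteq\Sigma(\omega)$, so
  Lemma~\ref{lem:graph} gives $\spec\gf(\omega)=\Sigma(\omega)$. This
  set has no isolated points, contains $F$, and is contained in
  $F\cup Z$.

  \smallskip\emph{The group.} By (b), the exponential growth rate of
  $\Lambda$ is at most $1/n$ for every $n$, so $\Lambda$ has
  subexponential growth. By Proposition~\ref{prop:sharp}(2) its growth
  is not polynomial.
\end{proof}

\section{Concluding Remarks and Problems}
Theorem~\ref{thm:main} solves the inverse problem for $4$-regular
graphs modulo sets of Hausdorff dimension zero, and
Proposition~\ref{prop:sharp} shows that an error is unavoidable in
general. We have not determined for which $F$ it can be dispensed
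with.

\begin{question}
  Which compact sets are exactly the spectra of infinite connected
  $4$-regular graphs? Is some affine image of the middle-thirds Cantor
  set the spectrum of a regular graph?
\end{question}

Four generators were needed in order to label connectors of the same
size in three different ways, as in the Grigorchuk group.

\begin{question}
  Does Theorem~\ref{thm:main} hold for cubic graphs, with $[-3,3]$ in
  place of $[-4,4]$?
\end{question}

Our construction relies on the freedom to use different words in
different places, so the graphs are far from homogeneous. It does not
answer the question, recorded in~\cite{GNP,H}, whether the spectrum of
a Cayley graph can be a Cantor set. In fact $\Lambda$ is amenable, so
the spectrum of its Cayley graph contains those of all its Schreier
graphs~\cite[Section~3]{BG}, and is the whole of $[-4,4]$.

\end{document}
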